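\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Op}{\mathbb{O}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\partial}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\END}{\mathrm{END}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\nh}{\mathrm{NH}}
\newcommand{\pol}{\mathrm{Pol}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\dmod}{\mbox{-}\mathrm{mod}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
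\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dU}{\dot{\mathcal{U}}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{$p$-DG cyclotomic nilHecke algebras\\ and evaluation at a simple module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Khovanov--Qi--Sussan categorification of $V_r\otimes V_s$ at a prime root of unity. We also show that its statement needs one correction: the Grothendieck group must be formed from finite cell modules, or taken modulo numerically trivial classes.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

\subsection{Motivation}
A graded algebra in characteristic $p$, with a derivation satisfying $\dif^p=0$, has a compact derived category whose Grothendieck group is a module over a cyclotomic ring $\Op$ \cite{Kho,Qi}. This fact underlies the program of categorifying quantum invariants at a prime root of unity. Quantum $\mathfrak{sl}_2$ was lifted to this setting in \cite{KQ,EQ1,EQ2}, by means of a differential on Lauda's $2$-category $\cU$ and on its thick version $\dU$. The program also calls for tensor products of representations, which at generic $q$ are categorified by Webster's algebras \cite{Web17}.

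Khovanov, Qi and Sussan \cite{KQS} treated the product $V_r\otimes V_s$ of two Weyl modules. Their algebra $S(r,s)$ is the endomorphism algebra of certain cyclic modules over cyclotomic nilHecke algebras. The proof of their main theorem uses the cellular bases of Hu and Mathas \cite{HM}, a double centralizer theory for Frobenius algebras, a classification of indecomposable modules by degree estimates, a case analysis of the categorical action, and a chain of intermediate Morita equivalences.

The purpose of this paper is to replace these steps by one observation. The representation $V_r\otimes V_s$ is generated by the product of a lowest and a highest weight vector. That vector lifts to the simple module $L$ over the cyclotomic nilHecke algebra $\nh_r^{r+s}$, and \emph{the functor $X\mapsto XL$ on $1$-morphisms of $\dU$ is full}. By adjunction, this reduces to an identity in the coinvariant algebra: a symmetric polynomial in some of the variables equals a symmetric polynomial in the others. The required properties of $S(r,s)$ are then inherited from $\dU$.

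There is a second reason to revisit the theorem. In \cite{KQS} the Grothendieck group is computed from a general statement on positively graded $p$-DG algebras \cite[Corollary 2.18]{EQ1}. Qi \cite{Qi26} has recently shown that this statement is false, because a compact module need not be quasi-isomorphic to a finite cell module. We will see that the failure occurs for $S(r,s)$ itself, and our argument avoids that statement.

\subsection{Summary of contents}
Sections \ref{sec-qgroup} and \ref{sec-hopf} set up notation and prove three formal lemmas. Section \ref{sec-U} states the facts about $\dU$ that we quote.

In Section \ref{sec-nh} we carry out the one real computation in the proof, which identifies the restrictions of $L$. Section \ref{sec-schur} deduces fullness, and with it the structure of $S(r,s)$.

Write $\cD^f\subset\cD^c$ for the derived categories of finite cell modules and of compact modules, and $\cN\subset K_0(\cD^c)$ for the classes which pair to zero with all finite-dimensional modules. Section \ref{sec-main} proves the following, for all primes $p$ and all $r,s\in\N$.

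\begin{thm*}[\ref{thm-main}]
The algebra $S(r,s)$ is $p$-DG Morita equivalent and derived equivalent to its basic algebra. The derived $2$-category $\cD(\dU)$ acts on $\cD(S(r,s))$, and there are isomorphisms of modules over quantum $\mathfrak{sl}_2$
\[
K_0(\cD^f(S(r,s)))\;\cong\;K_0(\cD^c(S(r,s)))/\cN\;\cong\;V_r\otimes_{\Op}V_s ,
\]
under which the canonical modules correspond to the canonical basis.
\end{thm*}

This covers all three parts of \cite[Theorem 10.3]{KQS}, with one change. There the isomorphism is asserted for $K_0(\cD^c)$ itself, which amounts to $\cN=0$. If \cite[Corollary 2.18]{EQ1} were true, this would follow at once from our Corollary \ref{cor-positive}. But the assertion is false: for every odd $p$ and every $s$, the group $K_0(\cD^c(S(2,s)))$ has an element of order $p$ (Proposition \ref{prop-torsion}). We do not determine the triples $(p,r,s)$ for which $\cN$ does vanish.

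\subsection{Further comments}
No result of \cite{KQS} is used. We quote the foundations of hopfological algebra, the ordinary theory of cyclotomic nilHecke algebras, and the structure of $\dU$ recorded in Theorem \ref{thm-U}. The last of these involves no nilHecke modules and no tensor products. It is the result which relates $\dU$ to the quantum group in the first place, and \cite{KQS} also relies on it through \cite{EQ2}.

Several ideas come from earlier work. Presenting the product of a lowest and a highest weight module as a quotient of the quantum group is due to Lusztig \cite{Lus}. Webster \cite{Web15} categorified such products at generic $q$, and observed that positivity of gradings passes along full, essentially surjective functors. His work is the closest precedent for our strategy. Computing morphism spaces by adjunction is a standard device \cite{CR,Lau}, and Lemma \ref{lem-restrict}(ii) is a nilHecke case of \cite[Proposition 5.20]{CR}. Proposition \ref{prop-action} and parts (i) and (iii) of Lemma \ref{lem-restrict} appear in \cite{KQS}. We prove the proposition by their method, and the lemma by a direct argument with polynomials. The splitting in Lemma \ref{lem-K0}, and the use of a trace to detect torsion, follow \cite{Qi26}.

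The sequel \cite{QS} treats $V_1^{\otimes l}$ through $p$-DG quasi-hereditary cellular structures. We know of no proof for $V_r\otimes V_s$ other than that of \cite{KQS}.

\section{The quantum group at prime roots of unity}\label{sec-qgroup}

This section describes $V_r\otimes V_s$ in the form in which it will be lifted. Fix a prime $p$ and numbers $r,s\in\N=\{0,1,\dots\}$, and put $l=r+s$. Let
\[
\Op=\Z[q]/(1+q^2+\cdots+q^{2p-2}).
\]

Let $\dot U$ be the idempotented, divided power form of quantum $\mathfrak{sl}_2$ over $\Op$. Its canonical basis \cite[Section 25.3]{Lus} consists of the elements
\begin{equation}\label{eqn-canonical}
B_{a,d}1_m=
\begin{cases}
F^{(d)}E^{(a)}1_m & \text{if } m\ge d-a,\\
E^{(a)}F^{(d)}1_m & \text{if } m< d-a,
\end{cases}
\qquad a,d\in\N,\quad m\in\Z .
\end{equation}
The Weyl module $V_r$ has a basis $v_0,\dots,v_r$, where $v_i$ has weight $r-2i$ and $v_i=F^{(i)}v_0=E^{(r-i)}v_r$. We set $v_i=0$ for all other $i$. Tensor products are formed using
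\[
\Delta(E^{(t)})=\sum_{j=0}^t q^{-j(t-j)}E^{(t-j)}K^{-j}\otimes E^{(j)},\qquad
\Delta(F^{(t)})=\sum_{j=0}^t q^{-j(t-j)}F^{(t-j)}\otimes F^{(j)}K^{t-j}.
\]
Given $a,d\in\N$, we always write
\[
b=r-a,\qquad c=s-d .
\]
The vector $v_r\otimes v_0\in V_r\otimes V_s$ has weight $m=s-r$. For this weight, the first case of \eqref{eqn-canonical} is the case $b\le c$.

\begin{lem}\label{lem-tensor}
The vector $B_{a,d}(v_r\otimes v_0)$ is zero if $b<0$ or $c<0$. The remaining vectors
$v_b\diamond v_d:=B_{a,d}(v_r\otimes v_0)$
form a basis of $V_r\otimes_{\Op}V_s$, called the \emph{canonical basis}.
\end{lem}
\begin{proof}
The vector is $F^{(d)}(v_b\otimes v_0)$ if $b\le c$, and $E^{(a)}(v_r\otimes v_d)$ if $b>c$. So it vanishes when $\min(b,c)<0$. Otherwise it is $v_b\otimes v_d$ plus a combination of the $v_{b+j}\otimes v_{d-j}$ with $j>0$.
\end{proof}

\section{Elements of hopfological algebra}\label{sec-hopf}

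Here we recall some definitions from \cite{Qi} and prove two general lemmas. For algebras having a family of idempotents in place of a unit, see \cite[Section 4]{EQ2}. The ground field $\Bbbk$ has characteristic $p$.

\subsection{\texorpdfstring{$p$}{p}-DG derived categories}
A \emph{$p$-DG algebra} is a graded algebra $A$ with a derivation $\dif$ of degree two such that $\dif^p=0$. A $p$-DG module carries an operator with the same properties which obeys the Leibniz rule. We write $q^kM$ for a grading shift. The space $\HOM_A(M,N)$ is spanned by the homogeneous $A$-linear maps of all degrees, and has the differential $\dif(f)=\dif\circ f-f\circ\dif$. A \emph{$p$-DG functor} is a graded linear functor which commutes with these differentials.

A module is \emph{contractible} if $\Id=\sum_{i=0}^{p-1}\dif^i h\,\dif^{p-1-i}$ for some $A$-linear $h$, and \emph{acyclic} if it is contractible over $\Bbbk$. We call a short exact sequence or a filtration \emph{split} if it splits once $\dif$ is forgotten. Short exact sequences give distinguished triangles in the derived category $\cD(A)$ of left modules. We need three further facts.
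\begin{enumerate}
\item[(H1)] A module $P$ is cofibrant if and only if it is projective over $A$ and $\HOM_A(P,-)$ preserves acyclicity. The homotopy category of cofibrant modules is equivalent to $\cD(A)$ \cite[Corollaries 6.9 and 6.10]{Qi}.
\item[(H2)] An outer tensor product of cofibrant modules is cofibrant. Tensoring with a bimodule which is cofibrant on the left preserves cofibrancy. Both claims follow from (H1) by the tensor-hom adjunction.
\item[(H3)] If $A$ is finite dimensional, the category $\cD^c(A)$ of compact objects is the homotopy category of finite-dimensional cofibrant modules. Indeed, these modules are compact, and every compact object is a retract of one of them \cite[Section 7]{Qi}. A homotopy idempotent of such a module lifts to an idempotent, since its endomorphism algebra is finite dimensional.
\end{enumerate}

\subsection{\texorpdfstring{$p$}{p}-DG functors}
Let $M=\bigoplus_i M_i$ be a finite direct sum of finite-dimensional right $p$-DG modules over a $p$-DG algebra $R$. Put $A=\END_R(M)$, and let $\varepsilon_i\in A$ be the projection onto $M_i$.

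\begin{defn}
\begin{enumerate}
\item[(1)] The \emph{finite cell category} $\cD^f(A)$ is the smallest strictly full triangulated subcategory of $\cD(A)$ containing all $q^kA\varepsilon_i$. Its closure under direct summands is $\cD^c(A)$.
\item[(2)] Let $\langle M\rangle$ be the smallest class of $p$-DG $R$-modules which contains the $M_i$, is closed under isomorphisms and grading shifts, and contains all three terms of a split short exact sequence whenever it contains two of them.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem-morita}
Let $N\in\langle M\rangle$.
\begin{enumerate}
\item[(i)] The left $A$-module $\HOM_R(N,M)$ is cofibrant and lies in $\cD^f(A)$.
\item[(ii)] For any $p$-DG endofunctor $X$ of $R$-modules and any $p$-DG module $N'$, the map
\[
\HOM_R(XM,N')\otimes_A\HOM_R(N,M)\longrightarrow\HOM_R(XN,N'),\qquad f\otimes g\mapsto f\circ X(g),
\]
is a $p$-DG isomorphism.
\item[(iii)] Suppose $\langle M'\rangle=\langle M\rangle$, and put $A'=\END_R(M')$. Then $\HOM_R(M',M)\otimes_{A'}(-)$ is an equivalence $(A',\dif)\dmod\to(A,\dif)\dmod$ taking $\HOM_R(N,M')$ to $\HOM_R(N,M)$. It induces equivalences on $\cD$, $\cD^c$ and $\cD^f$.
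\end{enumerate}
\end{lem}
\begin{proof}
(i) The functor $\HOM_R(-,M)$ takes $M_i$ to $A\varepsilon_i$ and preserves split sequences. Both properties pass from two terms of a split sequence to the third.

(ii) The map commutes with $\dif$, is natural in $N$, and is bijective for $N=M$. After forgetting $\dif$, every $N\in\langle M\rangle$ is a summand of a finite sum of shifts of $M$.

(iii) By (ii), the bimodules $\HOM_R(M',M)$ and $\HOM_R(M,M')$ are mutually inverse, and the functor has the stated values. Tensoring with either bimodule is therefore the same as taking $\HOM$ from the other. By (i) and (H1) both functors preserve acyclicity, so they descend to inverse equivalences of derived categories. These preserve compactness, and they preserve $\cD^f$ by (i).
\end{proof}

\subsection{Grothendieck groups}
The groups $K_0(\cD^f(A))$ and $K_0(\cD^c(A))$ are modules over $K_0(\cD^c(\Bbbk))=\Op$. A finite-dimensional $p$-DG module $N$ defines a map, semilinear with respect to $q\mapsto q^{-1}$,
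\[
\chi_N:K_0(\cD^c(A))\longrightarrow\Op .
\]
It sends the class of a finite-dimensional cofibrant module $P$ to the graded dimension of $\HOM_A(P,N)$. The common kernel $\cN(A)$ of all $\chi_N$ is the group of \emph{numerically trivial} classes.

\begin{lem}\label{lem-K0}
Suppose that $A$ is non-negatively graded, and that the $\varepsilon_i$ form a basis of its degree zero part. Then the $[A\varepsilon_i]$ form an $\Op$-basis of $K_0(\cD^f(A))$, and
\[
K_0(\cD^c(A))=K_0(\cD^f(A))\oplus\cN(A).
\]
\end{lem}
\begin{proof}
The classes $[A\varepsilon_i]$ span $K_0(\cD^f(A))$ by definition. Let $\Bbbk_i$ be the one-dimensional top of $A\varepsilon_i$. Then $\chi_{\Bbbk_i}([A\varepsilon_j])=\delta_{ij}$. So the classes are independent, even in $K_0(\cD^c(A))$, and the common kernel of the $\chi_{\Bbbk_i}$ is a complement to their span. Filtering by degree shows that any finite-dimensional $p$-DG module is an iterated extension of shifts of the $\Bbbk_i$. Hence this kernel is $\cN(A)$.
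\end{proof}

\section{Categorified quantum \texorpdfstring{$\mathfrak{sl}_2$}{sl(2)}}\label{sec-U}

We now state what is needed about the $2$-categories $\cU$ and $\dU$.

\subsection{The \texorpdfstring{$p$}{p}-DG 2-category \texorpdfstring{$\cU$}{U}}
The nilHecke algebra $\nh_n$ is generated by commuting elements $y_1,\dots,y_n$ of degree $2$ and by elements $\psi_1,\dots,\psi_{n-1}$ of degree $-2$. The $\psi_i$ satisfy the braid relations, and
\[
\psi_i^2=0,\qquad y_i\psi_i-\psi_iy_{i+1}=1=\psi_iy_i-y_{i+1}\psi_i,\qquad y_j\psi_i=\psi_iy_j\quad(j\ne i,i+1).
\]
Its differential is given by $\dif(y_i)=y_i^2$ and $\dif(\psi_i)=-y_i\psi_i-\psi_iy_{i+1}$. Let $*$ be the anti-involution fixing the generators. The longest permutation $w_0$ gives an idempotent $e_n$, whose differential is known from \cite[Lemma 3.12]{KQ}:
\begin{equation}\label{eqn-en}
e_n=y_1^{n-1}y_2^{n-2}\cdots y_n^0\,\psi_{w_0},\qquad \dif(e_n)=-e_n\sum_{i=1}^n(i-1)y_i .
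\end{equation}

Lauda's $2$-category $\cU$ \cite{Lau} has the weights $m\in\Z$ as objects. Its generating $1$-morphisms $\cE\one_m:m\to m+2$ and $\cF\one_m:m\to m-2$ are biadjoint up to shifts. Dots and crossings give homomorphisms
\begin{equation}\label{eqn-nh-to-U}
\nh_a\longrightarrow\END(\cE^a\one_m),\qquad \nh_a\longrightarrow\END(\cF^a\one_m).
\end{equation}
Here strands are numbered from the left on $\cE^a$ and from the right on $\cF^a$. The differential of \cite{EQ1} on $\cU$ makes both maps $p$-DG homomorphisms. On the unit $\cup:\one_m\to\cE\cF\one_m$ and the counit $\cap:\cF\cE\one_m\to\one_m$ it is given by
\begin{equation}\label{eqn-cupcap}
\dif(\cup)=(1-m)\,\cup_\bullet,\qquad \dif(\cap)=(1+m)\,\cap_\bullet ,
\end{equation}
where the bullet denotes one dot on the strand.

We use Brundan's theorem \cite{Bru} with the roles of $\cE$ and $\cF$ exchanged. It shows that the $2$-morphisms of $\cU$ are generated by the dots and crossings on powers of $\cF$, by $\cup$ and $\cap$, and by the entries of the inverses of certain matrices built from these.

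\subsection{Thick calculus}
The $p$-DG $2$-category $\dU$ \cite{KLMS,EQ2} is obtained by adjoining the images $\cE^{(a)}$ and $\cF^{(a)}$ of $e_a$ under \eqref{eqn-nh-to-U}. They are graded so that $\cE^a\cong[a]!\,\cE^{(a)}$ and $\cF^a\cong[a]!\,\cF^{(a)}$ when $\dif$ is forgotten, and they are again biadjoint up to shifts. A $2$-morphism $f=e'fe$ between images of idempotents has differential $e'\dif(f)e$.

A \emph{word} is a composite of divided powers with a specified source weight. The \emph{canonical words} $\cB_{a,d}\one_m$ are defined as in \eqref{eqn-canonical}.

\begin{defn}
A \emph{fantastic filtration} of a $1$-morphism $X$ is a decomposition $X\cong X_1\oplus\dots\oplus X_k$ whose inclusions $\iota_j$ and projections $\pi_i$ satisfy $\pi_i\dif(\iota_j)=0$ for $i\ge j$. We write $X\sim\bigoplus_iX_i$ if there is one for some ordering of the summands.
\end{defn}

Such filtrations can be refined, and composed with words on either side. If $\dU$ acts on $p$-DG modules compatibly with $\dif$, the partial sums of the images of the $\iota_j$ form a split filtration of $XM$ with subquotients $X_jM$.

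\begin{thm}\label{thm-U}
\begin{enumerate}
\item[(i)] The space of $2$-morphisms between two canonical words is non-negatively graded. Its degree zero part is spanned by the identity if the words are equal, and is zero otherwise.
\item[(ii)] There are fantastic filtrations as follows, where $0\le j\le\min(a,d)$:
\begin{gather}
\cE^{(a)}\cE^{(d)}\one_m\sim\qb{a+d}{a}\cE^{(a+d)}\one_m,\qquad
\cF^{(a)}\cF^{(d)}\one_m\sim\qb{a+d}{a}\cF^{(a+d)}\one_m,\label{eqn-merge}\\
\cE^{(a)}\cF^{(d)}\one_m\sim\bigoplus_j\qb{m+a-d}{j}\cF^{(d-j)}\cE^{(a-j)}\one_m\qquad(m\ge d-a),\label{eqn-EF}\\
\cF^{(d)}\cE^{(a)}\one_m\sim\bigoplus_j\qb{d-a-m}{j}\cE^{(a-j)}\cF^{(d-j)}\one_m\qquad(m\le d-a).\label{eqn-FE}
\end{gather}
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) is from \cite[Section 9]{Lau}; see also \cite[Section 4.9]{EQ2}. The decompositions in (ii) are those of \cite{KLMS}, and the condition on $\dif$ is checked in \cite[Sections 3 and 6]{EQ2}. These are computations with $2$-morphisms, and do not depend on \cite[Corollary 2.18]{EQ1}.
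\end{proof}

\begin{cor}\label{cor-words}
Every word has a fantastic filtration by shifts of canonical words. The multiplicities are invariant under $q\mapsto q^{-1}$, and they express the corresponding monomial of $\dot U$ in the canonical basis.
\end{cor}
\begin{proof}
Adjacent letters of the same kind merge by \eqref{eqn-merge}. In a subword $\cE^{(k)}\cF^{(d)}\cE^{(a)}\one_m$, either $m\le d-a$ or $m+2a\ge d-k$. So \eqref{eqn-FE} or \eqref{eqn-EF} applies to one of the two adjacent pairs, after which two letters merge. The same holds with $\cE$ and $\cF$ exchanged. By induction we reach words with at most two letters, and one more step makes these canonical. Each step lifts a relation of $\dot U$ with symmetric coefficients.
\end{proof}

\section{The cyclotomic nilHecke algebra}\label{sec-nh}

In this section the cyclic modules of \cite{KQS} are produced from a single simple module.

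\subsection{Definitions}
Let $\nh_n^l=\nh_n/(y_1^l)$. We take $\nh_0^l=\Bbbk$, and $\nh_n^l=0$ for $n<0$. Let $\sym_n\subset\pol_n=\Bbbk[y_1,\dots,y_n]$ be the ring of symmetric polynomials, with elementary and complete symmetric polynomials $\mathtt e_k$ and $\mathtt h_k$. The following facts are standard; see \cite[Section 5]{Lau12} and \cite{KK}.
\begin{enumerate}
\item[(N1)] The algebra $\nh_n$ is a matrix algebra of size $n!$ over $\sym_n$, in which $e_n$ has rank one. The map $f\mapsto e_nf$ identifies $\pol_n$ with the right module $e_n\nh_n$, the $\psi_i$ acting by divided differences.
\item[(N2)] We have $\nh_n^l=\nh_n\otimes_{\sym_n}H_n^l$, where $H_n^l=\sym_n/(\mathtt h_k:k>l-n)$ is the cohomology ring of a Grassmannian. The ideal here is spanned by the Schur polynomials $\pi_\mu$ with $\mu_1>l-n$.
\item[(N3)] For $0\le n<l$, the left $\nh_n^l$-module $\nh_{n+1}^l$ is nonzero and projective. Since $H_n^l$ is local, induction is exact and kills no nonzero module.
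\end{enumerate}
Put $R=\bigoplus_{n=0}^l\nh_n^l$. An unadorned $\HOM$ between right modules is taken over $R$.

\subsection{The categorical action}
Let $M$ be a right $p$-DG module over $\nh_n^l$. We assign to it the weight $m=l-2n$. Up to the usual grading shifts, let $\cF M=M\otimes_{\nh_n^l}\nh_{n+1}^l$, and let $\cE M$ be the restriction of $M$ to $\nh_{n-1}^l$ with the differential
\begin{equation}\label{eqn-twist}
v\longmapsto\dif(v)+(2n-1-l)\,vy_n .
\end{equation}
This operator is $p$-nilpotent, because it is the differential of $M\otimes_{\Bbbk[y_n]}y_n^k\Bbbk[y_n]$ for any $k\in\N$ congruent to $2n-1-l$ modulo $p$. Both $\cE$ and $\cF$ are $p$-DG functors.

\begin{prop}\label{prop-action}
These functors extend to an action of $\dU$ on right $p$-DG $R$-modules such that $(\dif f)_M=\dif(f_M)$ for every $2$-morphism $f$ and every $M$. An element $h\in\nh_a$, placed on the last $a$ strands, acts on $\cF^aM$ by left multiplication by $h$ on the second tensor factor, and on $\cE^aM$ by right multiplication by $h^*$.
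\end{prop}
\begin{proof}
Without differentials, $\cU$ acts in this way by \cite{KK,Rou} and \cite{Bru}; see also \cite[Section 7]{CL}. The unit and counit are $\cup(v)=v\otimes1$ and $\cap(v\otimes h)=vh$.

The $2$-morphisms satisfying $(\dif f)_M=\dif(f_M)$ for all $M$ are closed under linear combinations, both compositions, and inversion of matrices. They include the dots and crossings on powers of $\cF$, by the Leibniz rule. They include $\cup$ and $\cap$, because \eqref{eqn-twist} gives
\[
\dif(\cup_M)(v)=(2n+1-l)\,v\otimes y_{n+1},\qquad \dif(\cap_M)(v\otimes h)=(l-2n+1)\,vy_nh,
\]
in agreement with \eqref{eqn-cupcap}. By Brundan's theorem they exhaust $\cU$. Finally, the image of $e_a$ is $\dif$-stable by \eqref{eqn-en}, so the action extends to $\dU$.
\end{proof}

\subsection{Some cyclic modules}
Consider the sequences $\lambda=(0^a1^b0^c1^d)$ with $a,b,c,d\in\N$, $a+b=r$ and $c+d=s$. Put $n=b+d$ and $z_b=y_1\cdots y_b$, and set
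\[
e_\lambda=e_b\otimes e_d,\qquad
y^\lambda=z_b^s\,(y_1^{b-1}\cdots y_b^0)(y_{b+1}^{d-1}\cdots y_n^0),\qquad
G_\lambda=e_\lambda y^\lambda\nh_n^l .
\]
The module $G_\lambda$ is denoted $e_\lambda G(\lambda)$ in \cite{KQS}. The element $z_b$ commutes with $e_\lambda$, and $y^\lambda\psi_w=z_b^se_\lambda$ for the longest element $w$ of $\mathfrak S_b\times\mathfrak S_d$. Hence
\begin{equation}\label{eqn-G}
G_\lambda=z_b^se_\lambda\nh_n^l ,
\end{equation}
which is a $\dif$-stable right ideal.

When $d=0$, we write $C_b=z_b^se_b\nh_b^l$ for this module. Since $z_b^s\pi_\mu=\pi_{\mu+(s^b)}$, multiplication by $z_b^s$ identifies $H_b^r$ with $z_b^sH_b^l$. As $\pol_b$ is free over $\sym_b$, the map $f\mapsto z_b^se_bf$ therefore gives
\begin{equation}\label{eqn-C}
C_b\cong\pol_b\otimes_{\sym_b}H_b^r=\pol_b/(\mathtt h_k(y_1,\dots,y_b):k>a).
\end{equation}
So $C_b$ has dimension $r!/a!$. By \eqref{eqn-en}, its differential is
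\begin{equation}\label{eqn-dC}
f\longmapsto\dif(f)+f\sum_{i\le b}(s+1-i)y_i .
\end{equation}
In particular, $L:=C_r$ is the coinvariant algebra in $r$ variables. It is the simple $\nh_r^l$-module, and it has weight $s-r$.

\begin{lem}\label{lem-restrict}
Let $\lambda=(0^a1^b0^c1^d)$ be as above.
\begin{enumerate}
\item[(i)] Up to a grading shift, $\cE^{(a)}L\cong C_b$ as $p$-DG modules.
\item[(ii)] Every element of $\END(\cE^{(a)}L)$ is induced by a $2$-endomorphism of $\cE^{(a)}\one_{s-r}$.
\item[(iii)] Up to a grading shift, $\cF^{(d)}\cE^{(a)}L\cong G_\lambda$ as $p$-DG modules.
\end{enumerate}
\end{lem}
\begin{proof}
In the coinvariant algebra we have $\prod_{i=1}^r(1-ty_i)=1$, and therefore
\begin{equation}\label{eqn-key}
\mathtt h_k(y_1,\dots,y_b)=(-1)^k\,\mathtt e_k(y_{b+1},\dots,y_r)\qquad\text{for all }k .
\end{equation}

(i) Put $g=\prod_{i>b}y_i^{r-i}$. The idempotent $e_a$ acts on $\cE^aL$ by $f\mapsto D(f)g$, where $D$ is the longest divided difference in the last $a$ variables. So $\cE^{(a)}L$ consists of the classes $fg$ with $f$ symmetric in those variables. By \eqref{eqn-C} and \eqref{eqn-key}, the $\nh_b^l$-linear map
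\[
C_b\longrightarrow\cE^{(a)}L,\qquad f\longmapsto fg,
\]
is well defined and surjective. Both sides have dimension $r!/a!$, so it is bijective. By \eqref{eqn-twist} and \eqref{eqn-dC}, the differential of $\cE^aL$ is
\[
f\longmapsto\dif(f)+f\sum_{i\le b}(s+1-i)y_i-f\sum_{i>b}(r-i)y_i .
\]
On a product $fg$, the last sum cancels against $\dif(g)=g\sum_{i>b}(r-i)y_i$. Thus the map commutes with the differentials.

(ii) By (N1) and \eqref{eqn-C}, we have $\END(C_b)=H_b^r$. So every endomorphism is multiplication by a symmetric polynomial in $y_1,\dots,y_b$. By \eqref{eqn-key}, it is also multiplication by a symmetric polynomial in $y_{b+1},\dots,y_r$, that is, in the dots on $\cE^{(a)}$.

(iii) Exactness of induction gives $\cF^dC_b\cong z_b^se_b\nh_n^l$. The image of $e_d$ in this module is \eqref{eqn-G}.
\end{proof}

We grade $G_\lambda$ so that the isomorphism in (iii) has degree zero. Shifting the summands of a module does not change the category of $p$-DG modules over its endomorphism algebra, so this choice is harmless.

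\section{Two-tensor quiver Schur algebra}\label{sec-schur}

\subsection{Evaluation at the simple module}
The next result transfers information from $\dU$ to nilHecke modules.

\begin{thm}\label{thm-full}
For $1$-morphisms $X,X'$ of $\dU$ with source $s-r$ and a common target, the evaluation map
\[
\HOM_{\dU}(X,X')\longrightarrow\HOM(XL,X'L)
\]
is surjective.
\end{thm}
\begin{proof}
Differentials and grading shifts play no role here. Call the pair $(X,X')$ \emph{full} if the map is surjective. This property passes to direct sums and summands. Evaluation commutes with adjunction isomorphisms, since these are given by units and counits in $\dU$. Hence, if $Z^\vee$ is right adjoint to $Z$, then $(ZX,X')$ is full if and only if $(X,Z^\vee X')$ is full.

We may therefore assume that $X=\one_{s-r}$. By Corollary \ref{cor-words}, $X'$ is then a sum of words $\cB_{a,a}\one_{s-r}$. Each of these is a summand of $\cF^{(a)}\cE^{(a)}\one_{s-r}$, by definition or by \eqref{eqn-FE}. A second adjunction leaves the pair $(\cE^{(a)}\one_{s-r},\cE^{(a)}\one_{s-r})$. It is full by Lemma \ref{lem-restrict}(ii) if $a\le r$, and $\cE^{(a)}L=0$ if $a>r$.
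\end{proof}

\subsection{The basic algebra}
The following objects are those of \cite[Sections 8 and 10]{KQS}, summed over $n$.

\begin{defn}
For $\lambda=(0^a1^b0^c1^d)$, let $Y(\lambda)=\cB_{a,d}L$. Put $G=\bigoplus_\lambda G_\lambda$ and $Y=\bigoplus_\lambda Y(\lambda)$. The \emph{two-tensor quiver Schur algebra}, its \emph{basic algebra} and the \emph{canonical modules} are
\[
S=S(r,s)=\END(G),\qquad S^{\mathrm b}=\END(Y),\qquad P(\lambda)=\HOM(Y(\lambda),G).
\]
Thus $S=\bigoplus_{n=0}^lS_n(r,s)$, where $S_n(r,s)$ involves the $\lambda$ with $b+d=n$.
\end{defn}

Restriction kills no nonzero $\nh_n^l$-module when $n>0$, and by (N3) induction kills none when $n<l$. The word $\cB_{a,d}$ takes $L$ from $r$ strands to $b+d$ strands. It passes through $b$ strands if $b\le c$, and through $l-c$ strands if $b>c$. Hence, in parallel with Lemma \ref{lem-tensor},
\begin{equation}\label{eqn-vanish}
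\cB_{a,d}L=0\quad\Longleftrightarrow\quad b<0\ \text{ or }\ c<0 .
\end{equation}

\begin{cor}\label{cor-positive}
The algebra $S^{\mathrm b}$ is non-negatively graded, and the projections onto the $Y(\lambda)$ form a basis of its degree zero part. In particular, the $Y(\lambda)$ are indecomposable and pairwise non-isomorphic.
\end{cor}
\begin{proof}
Combine Theorem \ref{thm-full} with Theorem \ref{thm-U}(i). The projections are nonzero by \eqref{eqn-vanish}.
\end{proof}

\begin{prop}\label{prop-envelope}
We have $\langle G\rangle=\langle Y\rangle$, and this class contains $XG$ for every word $X$.
\end{prop}
\begin{proof}
By Corollary \ref{cor-words} and \eqref{eqn-vanish}, any word applied to $L$ gives a module in $\langle Y\rangle$. By Lemma \ref{lem-restrict}(iii), this covers $G_\lambda$ and $XG_\lambda$.

It remains to show that $Y(\lambda)\in\langle G\rangle$. If $b\le c$, then $Y(\lambda)\cong G_\lambda$. Otherwise \eqref{eqn-FE} gives a split filtration of $G_\lambda$ in which $Y(\lambda)$ occurs once. The other subquotients are shifts of $\cB_{a-j,d-j}L$ with $j>0$, and they lie in $\langle G\rangle$ by induction on $a$. Removing them one at a time, from the top and from the bottom, shows that $Y(\lambda)\in\langle G\rangle$.
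\end{proof}

\section{A categorification of a tensor product}\label{sec-main}

\subsection{The main theorem}
Regard $\dU$ as the $p$-DG algebra $\sU=\bigoplus_{X,X'}\HOM_{\dU}(X,X')$, which has an idempotent $1_X$ for each word $X$. The composition $W\circ W'$ in the $2$-category $(\dU,\dif)\dmod$ is induction along the horizontal composition map $\sU\otimes\sU\to\sU$, so that $\sU1_X\circ\sU1_{X'}=\sU1_{XX'}$. Restricted to cofibrant modules, it defines the composition in $\cD(\dU)$.

\begin{thm}\label{thm-main}
Let $p$ be any prime and let $r,s\in\N$.
\begin{enumerate}
\item[(i)] The functor $\HOM(Y,G)\otimes_{S^{\mathrm b}}(-)$ is an equivalence $(S^{\mathrm b},\dif)\dmod\to(S,\dif)\dmod$. It induces equivalences on $\cD$, $\cD^c$ and $\cD^f$.
\item[(ii)] The $2$-category $(\dU,\dif)\dmod$ acts on $(S,\dif)\dmod$, and $\cD(\dU)$ acts on $\cD(S)$. Words preserve $\cD^f(S)$ and $\cD^c(S)$, and make their Grothendieck groups into $\dot U$-modules. As such,
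\[
K_0(\cD^f(S))\cong V_r\otimes_{\Op}V_s,\qquad K_0(\cD^c(S))=K_0(\cD^f(S))\oplus\cN(S).
\]
\item[(iii)] For $\lambda=(0^a1^b0^c1^d)$, the isomorphism in (ii) sends $[P(\lambda)]$ to $v_b\diamond v_d$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) follows from Lemma \ref{lem-morita}(iii) and Proposition \ref{prop-envelope}. By Corollary \ref{cor-positive}, Lemma \ref{lem-K0} applies to $S^{\mathrm b}$. The equivalence preserves $\HOM$ spaces and finite-dimensionality. So the $[P(\lambda)]$ form a basis of $K_0(\cD^f(S))$, and $\cN(S)$ is a complement to this group in $K_0(\cD^c(S))$.

\emph{The action.} The space $\sT=\bigoplus_X\HOM(XG,G)$ is a $p$-DG bimodule over $(S,\sU\otimes S)$ by composition. For left $p$-DG modules $W$ over $\sU$ and $N$ over $S$, define
\[
W\star N=\sT\otimes_{\sU\otimes S}(W\otimes N).
\]
Thus $\sU1_X$ acts by $\HOM(XG,G)\otimes_S(-)$. In particular, the empty word of weight $l-2n$ acts as the identity on $S_n(r,s)$-modules. Lemma \ref{lem-morita}(ii) gives natural isomorphisms
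\begin{equation}\label{eqn-star}
\sU1_X\star\HOM(M,G)\cong\HOM(XM,G)\qquad(M\in\langle G\rangle).
\end{equation}
By Proposition \ref{prop-envelope} we may take $M=X'G$. This identifies both $W\star(W'\star N)$ and $(W\circ W')\star N$ with
\[
\Big(\bigoplus_{X,X'}\HOM(XX'G,G)\Big)\otimes_{\sU\otimes\sU\otimes S}(W\otimes W'\otimes N).
\]
The identifications are coherent: for three words, both bracketings give the map $f\otimes g\otimes h\mapsto f\circ X(g)\circ XX'(h)$. So $\star$ is an action.

By Lemma \ref{lem-morita}(i) and Proposition \ref{prop-envelope}, $\sT$ is cofibrant over $S$. By (H2), the action restricts to cofibrant modules. Being a tensor product, it respects homotopies and cones, so $\cD(\dU)$ acts on $\cD(S)$. By \eqref{eqn-star} and Lemma \ref{lem-morita}(i), each $\sU1_X$ sends the generators $\HOM(G_\lambda,G)$ into $\cD^f(S)$. It therefore preserves $\cD^f(S)$ and $\cD^c(S)$.

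\emph{The Grothendieck groups.} A fantastic filtration of $X$ induces a split filtration of the bimodule $\HOM(XG,G)$, with grading shifts reversed. The multiplicities in Corollary \ref{cor-words} are symmetric, so the operators given by the canonical words multiply as the canonical basis does. Thus both Grothendieck groups are $\dot U$-modules. The subgroup $\cN(S)$ is a submodule, because
\[
\chi_N([\sU1_X\star P])=\chi_{N'}([P])\qquad\text{for}\qquad N'=\HOM_S(\HOM(XG,G),N).
\]

Finally, let $\xi=[\HOM(L,G)]$, a class of weight $s-r$. By \eqref{eqn-star} and \eqref{eqn-vanish},
\[
B_{a,d}\,\xi=[\HOM(\cB_{a,d}L,G)]=
\begin{cases}
[P(0^a1^b0^c1^d)]&\text{if } b,c\ge0,\\
0&\text{otherwise.}
\end{cases}
\]
Compare this with Lemma \ref{lem-tensor}. The maps $u\mapsto u\xi$ and $u\mapsto u(v_r\otimes v_0)$ are surjections from $\dot U1_{s-r}$ onto $K_0(\cD^f(S))$ and onto $V_r\otimes V_s$, and they have the same kernel. The resulting isomorphism sends $[P(\lambda)]$ to $v_b\diamond v_d$.
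\end{proof}

\begin{rem}
We use left $S$-modules in order to match \cite{KQS}. For right modules, replace $\HOM(-,G)$ by $\HOM(G,-)$ throughout.
\end{rem}

\subsection{A torsion class}
We now show that the summand $\cN(S)$ cannot be left out. The trace invariant below is that of \cite{Qi26}, where it is applied to the algebra $\Bbbk[x,y]/(x^2,y^2)$.

\begin{prop}\label{prop-torsion}
Let $p$ be odd and let $s\in\N$. Then $K_0(\cD^c(S(2,s)))$ has an element of order $p$. In particular, it is not isomorphic to the torsion-free group $V_2\otimes_{\Op}V_s$.
\end{prop}
\begin{proof}
The summands of $G$ with $n=1$ are $C_1=y^s\Bbbk[y]/(y^{s+2})$ and, if $s>0$, the regular module $\Bbbk[y]/(y^{s+2})$. Let $\varepsilon\in S$ be the projection onto $C_1$. Then $A=\varepsilon S\varepsilon$ is $\Bbbk[y]/(y^2)$ with zero differential. The $A$-module $\varepsilon S$ is $A$ or $A\oplus C_1$, so it is free.

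Let $t$ be a variable of degree two, and let $\dif$ act as multiplication by $t$ on the free $A$-modules
\[
Q_0=A[t]/(t),\qquad Q_1=A[t]/(t-y),\qquad Q=A[t]/(t^2-yt).
\]
On each of them $t^3=0$, so they are $p$-DG modules for $p\ge3$. There are split short exact sequences
\begin{equation}\label{eqn-two-sequences}
0\to q^2Q_1\xrightarrow{\ t\ }Q\to Q_0\to0,\qquad
0\to q^2Q_0\xrightarrow{\,t-y\,}Q\to Q_1\to0 .
\end{equation}

We claim that $Q_1$ is cofibrant. Let $N$ be acyclic. Since $\HOM_A(Q_0,N)=N$, both maps $q^2Q_1\to Q\to Q_1$ become quasi-isomorphisms under $\HOM_A(-,N)$. Their composite is multiplication by $y$. So $y$ acts on $\HOM_A(Q_1,N)$ as a quasi-isomorphism whose square is zero. Hence $\HOM_A(Q_1,N)$ is acyclic, as required.

By (H2) and (H3), the modules $P_i=S\varepsilon\otimes_AQ_i$ are cofibrant and compact. Put $\kappa=[P_1]-[P_0]$. The sequences \eqref{eqn-two-sequences} give $q^2\kappa=\kappa$, and therefore
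\[
p\kappa=(1+q^2+\dots+q^{2p-2})\kappa=0 .
\]

It remains to show that $\kappa\ne0$. If $P$ is a finite-dimensional cofibrant $S$-module, then $\varepsilon P$ is free over $A$, and $\dif$ acts on it $A$-linearly. Let $\tau(P)\in A$ be the trace of this operator. Then $\tau$ is additive on short exact sequences. It vanishes on contractible modules, since there
\[
\tr(\dif)=\sum_{i=0}^{p-1}\tr(\dif^{i+1}h\,\dif^{p-1-i})=p\,\tr(h\,\dif^p)=0 .
\]
The cone of a morphism $P\to P'$ is the cokernel of an injection $P\to P'\oplus I$, where $I$ is a shift of the contractible module $P\otimes\Bbbk[\dif]/(\dif^p)$. So $\tau$ takes the value $\tau(P')-\tau(P)$ on the cone. It follows that $\tau$ is invariant under homotopy equivalence and additive on triangles. By (H3) it defines a homomorphism on $K_0(\cD^c(S))$, and $\tau(\kappa)=y\ne0$.
\end{proof}

\subsection{Future directions}
It would be interesting to compute $\cN(S(r,s))$. We do not know whether it is always a torsion group, or whether it always vanishes for $p=2$.

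Proposition \ref{prop-torsion} shows that the conjecture on several tensor factors in \cite[Section 10]{KQS} also needs to be restated, for instance in terms of $\cD^f$ or of $K_0/\cN$. Our method does not apply to it directly, since a product of three Weyl modules is in general not generated by one weight vector.

\end{document}
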